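\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\title{Positive knots of maximal topological 4-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that the topological 4-genus of a positive knot equals its genus if and only if its signature is maximal. The same holds for all but finitely many knots of any given braid index.
\end{abstract}

\section{Introduction}
Let $g(K)$ be the genus of a knot $K\subset S^3$. Let $g_s(K)$ and $g_t(K)$ be the least genus of a smooth, respectively locally flat, oriented surface in $B^4$ bounded by $K$. The signature bound of Kauffman and Taylor~\cite{KT,Po} gives
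\[
|\sigma(K)|\leq 2g_t(K)\leq 2g_s(K)\leq 2g(K).
\]
A knot is \emph{positive} if it has a diagram without negative crossings. For such knots, Rudolph proved that $g_s=g$~\cite{Ru}. The topological 4-genus is often smaller, as a consequence of Freedman's disc theorem~\cite{Fr,FQ}, and one would like to know when this happens. Liechti showed that a positive \emph{braid} knot has $g_t=g$ exactly if $|\sigma|=2g$~\cite{Li}. Baader, Lewark, Misev and Tru\"ol obtained the same equivalence for closures of 3-braids other than the figure-eight knot. They asked for which other families it holds, and singled out knots of braid index four as an open case~\cite{BLMT}. Our main result settles the case of positive knots.

\begin{theorem}\label{thm:pos}
Let $K$ be a positive knot. Then $g_t(K)=g(K)$ if and only if $|\sigma(K)|=2g(K)$.
\end{theorem}

Thus the smooth and topological 4-genera of a positive knot agree precisely when the signature forces them to. Positivity may be traded for a homological condition.

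\begin{theorem}\label{thm:gen}
Let $K$ be a knot of genus $g\geq 3$, and suppose that the first homology of its double branched cover can be generated by $2g-3$ elements. Then $g_t(K)=g$ if and only if $|\sigma(K)|=2g$.
\end{theorem}

We will deduce that the equivalence has only finitely many exceptions in each braid index. An exception of braid index four would have genus at most two and at most 21 crossings. We do not decide whether one exists.

The proofs in \cite{Li,BLMT} reduce to explicit small examples. Ours rest on a local-global principle for the Seifert form. Its topological input is a lemma of Baader and Lewark~\cite{BL}, who combined it with a Hasse principle on threefold connected sums to bound the stable 4-genus of homogeneous knots. To avoid passing to a connected sum, we sieve the zeros of a quadratic form. This leaves an obstruction at certain primes. Most of the work for Theorem~\ref{thm:pos} goes into showing that a positive diagram can have such a prime only if its signature is maximal.

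\section{Proofs of the main theorems}
Let $\Sigma$ be a Seifert surface of genus $g$ of a knot, and let $A$ be the Seifert form on $H=H_1(\Sigma;\Z)$. We write
\[
q(x)=A(x,x),\quad Q(x,y)=A(x,y)+A(y,x),\quad J(x,y)=A(x,y)-A(y,x).
\]
The intersection form $J$ is unimodular, so $\det Q$ is odd. Hence $|\sigma|<2g$ if and only if $Q$ is indefinite.

We call an odd prime $p$ \emph{exceptional} for $\Sigma$ if every zero of $q$ in $H\otimes\F_p$ lies in the radical of $Q$. Equivalently, the quotient $\overline H$ of $H\otimes\F_p$ by this radical is anisotropic. By Warning's theorem~\cite{Wa}, a quadratic form in $n$ variables over $\F_p$ has at least $p^{n-2}$ zeros. So $\dim\overline H\leq 2$ if $p$ is exceptional.

We need four lemmas. Positivity enters only in the first.

\begin{lemma}\label{lem:diagram}
Let $\Sigma$ be obtained by Seifert's algorithm from a reduced positive knot diagram. If $\Sigma$ has an exceptional prime, then $Q$ is definite.
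\end{lemma}

\begin{proof}
We begin with a description of $Q$, using the block decomposition of~\cite{Cr}. The surface $\Sigma$ deformation retracts onto the Seifert graph, which has a vertex for each Seifert circle and an edge for each crossing. So $H$ is the direct sum of the groups $H_1(B)$, where $B$ runs through the \emph{blocks} of this graph, i.e.\ its maximal connected subgraphs without a cut vertex. As the diagram is reduced, every edge lies on a cycle. All crossings of a block lie in one component of the complement of the Seifert circles in $S^2$. Colour these components black and white, with different colours on the two sides of each circle, and colour the blocks accordingly.

Taken by themselves, the circles and crossings of a block $B$ form a positive diagram whose Seifert surface is a chequerboard surface. Its complementary regions are the \emph{faces} of the plane graph $B$. Each face $U$ is bounded by a cycle of $B$. This gives a simple closed curve $\gamma_U\subset\Sigma$, which we orient as the boundary of $U$. The classes of these curves generate $H_1(B)$, and their sum is zero.

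Write $x\in H\otimes\mathbb{R}$ as $\sum_B x_B$, with $x_B=\sum_U x_U\gamma_U$. On $H_1(B)$, the form $Q$ is the Goeritz form~\cite{GL}. After a global change of sign if necessary, this means that
\begin{equation}\label{eq:block}
Q(x_B,x_B)=\sum_{c}(x_{U(c)}-x_{U'(c)})^2,
\end{equation}
where $c$ runs through the crossings of $B$, and $U(c)\neq U'(c)$ are the two faces at $c$. In particular, two distinct faces $U,U'$ of $B$ share exactly $-Q(\gamma_U,\gamma_{U'})$ crossings.

Two different blocks $B,B'$ have at most one Seifert circle in common. If they have none, or if they lie on the same side of it, then their surfaces are split or form a boundary connected sum, and $Q(x_B,x_{B'})=0$. So blocks of the same colour are orthogonal.

Suppose that $B$ and $B'$ lie on opposite sides of a common circle $S$. Their surfaces then form a Murasugi sum along the disc bounded by $S$. One of the two off-diagonal parts of its Seifert form vanishes, so $Q=\pm J$ on $H_1(B)\times H_1(B')$. Each curve $\gamma_U$ meets the disc in at most one chord. The chords coming from $B$ join consecutive crossings of $B$ on $S$, and likewise for $B'$.

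Along $S$, the crossings of the two blocks form $2k$ alternating runs. If $k=1$, no chord of $B$ crosses a chord of $B'$. If $k\geq2$, we say that $B$ and $B'$ are \emph{linked}. In that case the only chords that cross are those leading from one run of a block to its next run. They belong to distinct faces $U_i$ of $B$ and $W_i$ of $B'$, indexed by $i\in\Z/k$, and the chord of $W_i$ crosses exactly those of $U_i$ and $U_{i+1}$. Since the faces of each block sum to zero, the signs of these intersections alternate. Thus
\begin{equation}\label{eq:link}
Q(x_B,x_{B'})=\pm\sum_{i\in\Z/k}(x_{U_i}-x_{U_{i+1}})\,x_{W_i}.
\end{equation}
This pairing has rank $k-1$ over every field.

Now let $p$ be exceptional. As $Q$ is non-degenerate, it suffices to prove that $Q(x,x)\geq0$ for all $x$. Blocks that are linked with no other block contribute non-negative terms, and we discard them. If no block remains, we are done.

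Denote the form on $\overline H$ by $\langle\cdot,\cdot\rangle$, and the image of $\gamma_U$ by $\bar U$. Call $U$ \emph{visible} if $\bar U\neq0$. The faces $U_i,W_i$ in \eqref{eq:link} are visible, and two distinct faces of a block share a crossing whenever their images are not orthogonal. Since $\overline H$ is anisotropic of dimension at most two, orthogonal non-zero vectors form a basis, and vectors orthogonal to a common non-zero vector are proportional.

Call a block \emph{thin} if its image in $\overline H$ is a line, and \emph{thick} if it is a plane. By the above, each colour consists of one thick block, or of one or two thin blocks.

Let $B$ be thin and linked with $B'$. Every visible face of $B$ has image proportional to $\bar U_1$, hence not orthogonal to $\bar W_1$. So $U_1$ and $U_2$ are the only visible faces of $B$, and $k=2$. It follows that $\bar U_2=-\bar U_1$, and that the number $w$ of crossings shared by these two faces satisfies $w\equiv\langle\bar U_1,\bar U_1\rangle\not\equiv0\pmod p$. We call $\bar U_1$ the \emph{vector}, $w\geq1$ the \emph{weight}, and $s=x_{U_1}-x_{U_2}$ the \emph{variable} of $B$. Then $Q(x_B,x_B)\geq ws^2$, and $x_B$ pairs with all other blocks as $s\gamma_{U_1}$ does.

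Besides the inequality $s^2+r^2\geq2|sr|$, we will use the following observation. If $a,b,c$ are positive integers and the determinant of
\begin{equation}\label{eq:three}
\begin{pmatrix}a&0&\pm1\\0&b&\pm1\\ \pm1&\pm1&c\end{pmatrix}
\end{equation}
is divisible by $p$, then this symmetric matrix is positive semidefinite. Indeed, its determinant is $abc-a-b\geq(a-1)(b-1)-1\geq-1$, and it cannot equal $-1$. The divisibility is automatic if \eqref{eq:three} reduces modulo $p$ to the Gram matrix of three vectors in $\overline H$.

\smallskip\noindent\textbf{Case 1: all blocks are thin.}
Let the black blocks have vectors $u_i$, weights $w_i$ and variables $s_i$, and the white blocks $u_j'$, $w_j'$ and $r_j$. Then
\[
Q(x,x)\geq\sum_i w_is_i^2+\sum_j w_j'r_j^2+2\sum_{i,j}\varepsilon_{ij}s_ir_j,
\]
where $\varepsilon_{ij}\in\{0,\pm1\}$ is congruent to $\langle u_i,u_j'\rangle$. For two blocks, the right hand side is clearly non-negative. For three blocks, it is given by a matrix of the form~\eqref{eq:three}, the Gram matrix of their vectors modulo $p$.

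For four blocks, $(u_1,u_2)$ and $(u_1',u_2')$ are orthogonal bases of $\overline H$. If some $\varepsilon_{ij}$ vanishes, the two bases agree up to order and scaling, and we have two copies of the case of two blocks. Otherwise $\varepsilon=(\varepsilon_{ij})$ is an invertible matrix with entries $\pm1$, so $\varepsilon\varepsilon^\top$ is twice the identity. In $\overline H$ we have $u_i=\sum_j\varepsilon_{ij}u_j'/w_j'$. Now $\langle u_1,u_2\rangle=0$ gives $w_1'\equiv w_2'$, and computing $\langle u_i,u_i\rangle$ gives $w_iw_j'\equiv2\pmod p$. Hence $w_iw_j'\geq2$ for all $i,j$. With $w=\min w_i$ and $w'=\min w_j'$, we obtain
\[
Q(x,x)\geq w|s|^2+w'|r|^2-2\sqrt2\,|s||r|\geq0.
\]

\smallskip\noindent\textbf{Case 2: exactly one block $B$ is thick.}
The other blocks are thin, and linked with $B$.

Suppose first that there are two of them, with vectors $u_1,u_2$ and variables $r_1,r_2$. Let $P_j$ be the set of the two faces of $B$ whose images are not orthogonal to $u_j$. We have $P_1\neq P_2$, since otherwise one of the non-zero vectors $u_1\pm u_2$ would be orthogonal to the image of $B$, which is $\overline H$. A face in $P_1\setminus P_2$ has image proportional to $u_1$, so it shares a crossing with the other face in $P_1$. In the same way, the two faces in $P_2$ share a crossing. These two crossings are different. Their terms in \eqref{eq:block}, together with $r_1^2+r_2^2$, dominate the two mixed terms of $Q(x,x)$.

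Suppose next that there is one thin block, with vector $u$, weight $c$ and variable $r$. For suitable faces $U,U'$ of $B$ we have
\[
Q(x,x)\geq Q(x_B,x_B)+cr^2+2(x_U-x_{U'})r,
\]
with $\langle\bar U,u\rangle=1=-\langle\bar U',u\rangle$. We are done if $Q(x_B,x_B)\geq(x_U-x_{U'})^2$, and in particular if $U$ and $U'$ share a crossing.

If they do not, then $(\bar U,\bar U')$ is an orthogonal basis. The image of any other visible face $X$ of $B$ is orthogonal to $u$, so it is a non-zero multiple of $\bar U+\bar U'$. Therefore $X$ shares crossings with both $U$ and $U'$, which contribute at least
\[
(x_U-x_X)^2+(x_X-x_{U'})^2\geq\tfrac12(x_U-x_{U'})^2
\]
to \eqref{eq:block}. So we are done if there are two such faces. There is at least one, because the faces sum to zero.

It remains to treat the case of a single such face $X$, sharing $a$ crossings with $U$ and $b$ crossings with $U'$. Here $\bar X=-\bar U-\bar U'$, so $\langle\bar U,\bar U\rangle\equiv a$ and $\langle\bar U',\bar U'\rangle\equiv b$. With $s=x_U-x_X$ and $s'=x_{U'}-x_X$, we get
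\[
Q(x,x)\geq as^2+bs'^2+cr^2+2(s-s')r.
\]
This form has a matrix \eqref{eq:three} that reduces to the Gram matrix of $\bar U,\bar U',u$. Hence it is non-negative.

\smallskip\noindent\textbf{Case 3: there are two thick blocks.}
Their pairing has rank two modulo $p$, so $k=3$. Renumber the $W_i$ so that $\bar W_i$ is orthogonal to $\bar U_j$ exactly if $i=j$. In particular, no two of the $\bar U_i$ are proportional, so at most one pair of them is orthogonal. Since $\bar W_i$ spans the line orthogonal to $\bar U_i$, the vectors $\bar W_i,\bar W_j$ are orthogonal exactly if $\bar U_i,\bar U_j$ are. After permuting the indices, $U_3$ therefore shares crossings with $U_1$ and $U_2$, and $W_3$ shares crossings with $W_1$ and $W_2$. Put $s_i=x_{U_i}-x_{U_3}$ and $r_i=x_{W_i}-x_{W_3}$. Then \eqref{eq:link} equals $\pm(s_1r_2-s_2r_1)$, and
\[
Q(x,x)\geq s_1^2+s_2^2+r_1^2+r_2^2\pm2(s_1r_2-s_2r_1)\geq0.\qedhere
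\]
\end{proof}

The next two lemmas hold for every Seifert surface $\Sigma$ of a knot. Define the endomorphism $T$ of $H$ by $A(x,y)=J(Tx,y)$. Then
\begin{equation}\label{eq:T}
A(y,x)=J(Tx-x,y),\qquad Q(x,y)=J(2Tx-x,y).
\end{equation}
So over any field, the radical of $Q$ is the kernel of $2T-1$. If $x$ and $y$ lie in the eigenspace of $T$ for an eigenvalue $\theta$, then $J(x,y)=A(x,y)-A(y,x)=2\theta J(x,y)$. Hence, over a field in which $\det Q\neq0$, every eigenspace of $T$ is isotropic for $J$ and has dimension at most $g$.

We call $v\in H\otimes\F_p$ \emph{good} if $q(v)=0$ and the vectors $v,Tv$ are linearly independent. A good vector does not lie in the radical of $Q$.

\begin{lemma}\label{lem:local}
Let $g\geq3$, and let $p$ be a prime that is not exceptional (for example $p=2$). Then $H\otimes\F_p$ contains a good vector.
\end{lemma}

\begin{proof}
Suppose that $Q$ is degenerate modulo $p$, so that $p$ is odd. Choose a zero $v$ of $q$ outside the radical, and a non-zero vector $r$ in the radical. Then $q(v+r)=0$. If $v$ is not good, then $v$ and $r$ are eigenvectors of $T$ with different eigenvalues, and so $v+r$ is good.

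Suppose that $Q$ is non-degenerate modulo $p$. The dimensions of the eigenspaces are at most $g$, and their sum is at most $2g$. So fewer than $2p^g$ vectors $v$ have $v,Tv$ linearly dependent. By Warning's theorem, $q$ has at least $p^{2g-2}\geq2p^g$ zeros. One of them is good.
\end{proof}

We now look for an integral zero of $q$ that is good at all primes simultaneously. This is an instance of strong approximation on a quadric with a subset of codimension two removed, which Browning and Heath-Brown established in general~\cite[Corollary~1.5]{BHB}. We give a direct proof for our situation.

\begin{lemma}\label{lem:global}
Let $g\geq3$. The group $H$ has a subgroup of rank two on which $A$ has a matrix of the form
\begin{equation}\label{eq:plane}
\begin{pmatrix}0&1\\0&*\end{pmatrix}
\end{equation}
if and only if $Q$ is indefinite and $\Sigma$ has no exceptional prime.
\end{lemma}

\begin{proof}
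A basis $(v,w)$ of such a subgroup satisfies $q(v)=0$ and $Q(v,w)=1$. So the two conditions are necessary.

Assume that they hold. It suffices to find $v\in H$ with $q(v)=0$ that is good modulo every prime. Indeed, by \eqref{eq:T}, the linear forms $A(v,\cdot)$ and $A(\cdot,v)$ are then independent modulo every prime. So they define a surjection $H\to\Z^2$, and there is a $w$ with $A(v,w)=1$ and $A(w,v)=0$.

\smallskip\noindent\textbf{Step 1: a parametrisation.}
By Meyer's theorem, an indefinite rational quadratic form in at least five variables is isotropic~\cite[Ch.~IV, \S3.2]{Se}. Choose $e\in H\setminus\{0\}$ with $q(e)=0$, and set
\[
\varphi(u)=q(u)\,e-Q(e,u)\,u,\qquad f(u)=\varphi(u)\wedge T\varphi(u)\in\Lambda^2H.
\]
Then $q(\varphi(u))=0$ for all $u$. The coordinates of $f$ are quartic forms with integer coefficients, and $\varphi(u)$ is good modulo $p$ exactly if $p$ does not divide $f(u)$.

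Let $Z\subset H\otimes\C$ be the cone on which $f$ vanishes. If $u\in Z$ and $Q(e,u)\neq0$, then $\varphi(u)$ lies in an eigenspace $E$ of $T$. So $u$ lies in $E+\C e$, which has dimension at most $g+1\leq2g-2$. In particular $f$ is not identically zero. Replacing $e$ by a suitable value of $\varphi$, and redefining $\varphi$ and $f$ accordingly, we may thus assume that $e\wedge Te\neq0$. On the hyperplane $Q(e,u)=0$ we then have $f(u)=q(u)^2\,e\wedge Te$, and $q$ does not vanish identically there. Altogether, $\dim Z\leq2g-2$.

\smallskip\noindent\textbf{Step 2: finitely many primes.}
Fix $u_0\in H$ with $f(u_0)\neq0$, and let $\mathcal S$ be the finite set of primes dividing $f(u_0)$. For $p\in\mathcal S$, take a good vector modulo $p$ from Lemma~\ref{lem:local}. It is a non-singular zero of $q$, so by Hensel's lemma it lifts to a zero $z_p\in H\otimes\Z_p$. The lifts form a non-empty $p$-adically open set of smooth points of the irreducible quadric $q=0$, so they are Zariski dense in it. Hence we may assume that $Q(e,z_p)\neq0$.

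Let $m$ be the $p$-adic valuation of $Q(e,z_p)$. Since $\varphi(z_p)=-Q(e,z_p)z_p$, the vector $\varphi(u)/p^m$ is integral and good modulo $p$ whenever $u\equiv z_p\pmod{p^{m+1}}$. By the Chinese Remainder Theorem, these congruences define a residue class $\mathcal R\subset H$ modulo a product $N$ of powers of the primes in $\mathcal S$.

\smallskip\noindent\textbf{Step 3: the remaining primes.}
Residue classes are Zariski dense in $H\otimes\C$. So we may choose $u_1\in\mathcal R$ with $f(u_1)\neq0$. Let $\mathcal S'$ be the set of primes outside $\mathcal S$ that divide $f(u_1)$. The set $Z+\C u_1$ has dimension at most $2g-1$. Choose $u_2\in H$ outside of it, with $u_2\equiv u_0$ modulo all primes in $\mathcal S'$.

The coordinates of $f(xu_1+yu_2)$ are then binary forms without a common zero in $\C^2\setminus\{0\}$. By the Nullstellensatz, the ideal they generate in $\Z[x,y]$ contains $Mx^d$ and $My^d$ for some positive integers $M$ and $d$. Let $\mathcal S''$ be the set of prime divisors of $M$ outside $\mathcal S\cup\mathcal S'$. Since $\mathrm{SL}_2(\Z)\to\mathrm{SL}_2(\Z/n)$ is onto for every $n$, there are coprime integers $x,y$ with
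\begin{align*}
(x,y)&\equiv(1,0)\quad\text{modulo $N$ and all primes in $\mathcal S''$},\\
(x,y)&\equiv(0,1)\quad\text{modulo all primes in $\mathcal S'$}.
\end{align*}
Put $u=xu_1+yu_2\in\mathcal R$. No prime $p\notin\mathcal S$ divides $f(u)$. For $p\in\mathcal S'$ this follows from $f(u)\equiv f(u_0)$, and for $p\in\mathcal S''$ from $f(u)\equiv f(u_1)$. Any other such $p$ fails to divide one of $Mx^d$ and $My^d$.

Let $v$ be a primitive vector proportional to $\varphi(u)$. It is good modulo the primes in $\mathcal S$ by Step~2, and modulo all other primes by Step~3.
\end{proof}

The last lemma is due to Baader and Lewark; see also \cite{BFLL} for subgroups of higher rank. The subgroup is carried by a one-holed torus in $\Sigma$ whose boundary has Alexander polynomial one, and Freedman's theorem allows one to exchange this torus for a disc.

\begin{lemma}[{\cite[Lemma~5(i)]{BL}}]\label{lem:top}
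Let $\Sigma$ be a Seifert surface of minimal genus of a knot $K$. If $A$ has a matrix \eqref{eq:plane} on some subgroup of $H$ of rank two, then $g_t(K)\leq g(K)-1$.\qed
\end{lemma}

In both theorems, the implication from $|\sigma|=2g$ to $g_t=g$ is the signature bound. So let $K$ be a knot with $|\sigma(K)|<2g(K)$.

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Przytycki and Taniyama proved that a non-trivial positive knot has $\sigma\leq-4$, unless it is a genus one pretzel knot with $\sigma=-2$~\cite[Corollary~1.3]{PT}. Hence $g(K)\geq3$. Apply Seifert's algorithm to a reduced positive diagram of $K$. The resulting surface has minimal genus~\cite{Cr}, so its form $Q$ is indefinite. By Lemma~\ref{lem:diagram}, it has no exceptional prime. Lemmas~\ref{lem:global} and~\ref{lem:top} give $g_t(K)<g(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Take any Seifert surface of minimal genus. Its form $Q$ is indefinite and presents the first homology of the double branched cover. By hypothesis, $Q$ thus has rank at least three modulo every prime, so no prime is exceptional. Apply Lemmas~\ref{lem:global} and~\ref{lem:top} again.
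\end{proof}

\section{Applications and examples}
Theorem~\ref{thm:pos} determines the topological 4-genus of positive knots whose signature is close to maximal.

\begin{prop}\label{prop:exact}
Let $K$ be a positive knot with $|\sigma(K)|\geq2g(K)-2$. Then $g_t(K)=|\sigma(K)|/2$. This applies to every positive knot of genus at most four other than $14_{45657}$.
\end{prop}

\begin{proof}
If $|\sigma|=2g-2$, then $g-1\leq g_t<g$. By \cite[Corollary~1.3]{PT}, positive knots of genus at least two have $|\sigma|\geq4$. Stoimenow showed that $14_{45657}$ is the only positive knot of genus four with $|\sigma|=4$~\cite[Proposition~6.1]{St}.
\end{proof}

The stable 4-genus $\widehat{g_t}(K)=\lim_{n\to\infty}g_t(\#^nK)/n$ lies between $|\sigma(K)|/2$ and $g_t(K)$. So Theorem~\ref{thm:pos} also holds for $\widehat{g_t}$, which extends a result of Baader on positive braid knots~\cite[Corollary~2]{Ba}.

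Let us call a knot an \emph{exception} if $g_t=g$ although $|\sigma|<2g$.

\begin{prop}
An exception of bridge number $b$ has $g\leq2$ or $2g\leq b+1$. For every $n$, there are only finitely many exceptions of braid index $n$. An exception of braid index four has genus at most two and crossing number at most $21$.
\end{prop}

\begin{proof}
The double branched cover of a $b$-bridge knot has a Heegaard splitting of genus $b-1$, so its first homology is generated by $b-1$ elements. Theorem~\ref{thm:gen} now gives the first claim. The bridge number is at most the braid index, so exceptions of braid index $n$ have bounded genus. By a theorem of Birman and Menasco, only finitely many knots have a given genus and braid index~\cite{BM}. For $n\geq4$, Ito's quantitative version of that theorem bounds the crossing number by $(2n-5)(2g+n-1)$~\cite{It}. For $n=4$ we have $g\leq2$, and the bound is at most $21$.
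\end{proof}

\begin{example}
Let $r\geq3$ and $\ell\geq1$ be odd, and let $s\geq2$ be even. In the closure of the 3-braid $\sigma_1^r\sigma_2^r\sigma_1^s\sigma_2^s$, replace every crossing by a twist region of $\ell$ positive crossings, in such a way that each edge of the Seifert graph is subdivided into $\ell$ edges. The result is a positive knot $K$ of genus $g=r+s-1$.

Its diagram has two blocks, linked with $k=2$. In each block the $r+s$ faces are arranged cyclically, and neighbours share $\ell$ crossings. For a given value $d$ of $x_{U_1}-x_{U_2}$, the minimum of \eqref{eq:block} is $\kappa d^2$, where $\kappa=\ell/r+\ell/s$. So $Q$ is definite if $\kappa>1$, and has exactly one negative eigenvalue if $\kappa<1$. By Proposition~\ref{prop:exact},
\[
g_t(K)=\begin{cases}r+s-1&\text{if }\kappa>1,\\ r+s-2&\text{if }\kappa<1.\end{cases}
\]
Modulo a prime dividing $\ell$, the form $Q$ has rank two. So for $\ell>1$ these knots are covered by Theorem~\ref{thm:pos}, but not by Theorem~\ref{thm:gen}.
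\end{example}

\begin{example}
Exceptional primes occur for positive knots of every genus. The pretzel knot $P(3,\dots,3)$ with $2h+1$ strands, mirrored if necessary, is positive of genus $h$, and its form $Q$ vanishes modulo $3$. In accordance with Lemma~\ref{lem:diagram}, $Q$ is definite.

That lemma does not extend to alternating knots. The form $q=x^2+xy-y^2$ of the figure-eight knot is anisotropic modulo $3$. So the connected sum of the figure-eight knot and the above pretzel knot has an indefinite form for which $3$ is exceptional, and there is no subgroup with matrix \eqref{eq:plane}. Alternating exceptions of genus two are listed in~\cite{BL}. By Lemmas~\ref{lem:global} and~\ref{lem:top}, an exception of higher genus, alternating or not, must have an exceptional prime.
\end{example}

\end{document}
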